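# The equation $x^2+y^{2n}=z^{21}$ by a congruence modulo 5

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michaud-Jacobs proved that $x^2+y^{2n}=z^{21}$ has no solutions in non-zero coprime integers for $n\ge2$. His proof uses Hilbert modular forms over a cubic field and a computer verification for exponents up to $10^7$. We give a short proof that uses neither. After the usual reductions, one family of Frey curves over $\mathbb Q$ shows that both $z$ and $z^7$ are congruent to $3$ modulo $5$, which is impossible. The method also settles the exponents $33$ and $39$, and it shortens the proof of his asymptotic theorem for $x^2+y^{2\ell}=z^{3p}$.

## 1. Introduction

A *solution* always means a solution in non-zero coprime integers. The letters $p,q,\ell$ denote primes. We study
$$x^2+y^{2n}=z^{3p},\qquad n\ge 2. \tag{1}$$
It suffices to treat prime exponents $n=\ell$.

### Previous results

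Bennett, Chen, Dahmen and Yazdani [BCDY, Theorem 1] showed that (1) has no solutions for $p=2,3,5$. Chen [Ch] and Dahmen [Da] showed that $x^2+y^{2\ell}=z^3$ has no solutions for $3\le\ell\le10^7$. This rests on a computer calculation for each $\ell$ in the range, apart from a few small ones. Dahmen also excluded all $\ell\equiv-1\pmod 6$. Building on this work, Michaud-Jacobs [MJ, Theorems 1 and 2] proved the following.

**Theorem A.** *For every $n\ge2$, the equation $x^2+y^{2n}=z^{21}$ has no solutions.*

**Theorem B.** *For every prime $p$ there is an effectively computable constant $C(p)$ such that $x^2+y^{2\ell}=z^{3p}$ has no solutions for primes $\ell>C(p)$.*

His is the only proof of Theorem A that I know of; see also the survey [RG]. In addition to everything quoted in Section 2 below, it uses:

- a Frey curve over $\mathbb Q(\zeta_7)^+$, with a long run of Tate's algorithm;
- modularity and level lowering over that field;
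- an irreducibility theorem valid for $\ell>65\cdot6^6$;
- a machine computation with Hilbert modular forms;
- the computer verification for $\ell\le10^7$.

For the next two primes he obtains $C(11)=10^{2930}$ and $C(13)=10^{90946}$.

### What is new

Sections 3 and 4 prove Theorem A in full, with none of these five ingredients. The idea is to write $x+y^\ell i=\gamma^{21}$ in $\mathbb Z[i]$. Then both $\gamma^{21}$ and $\gamma^3$ give solutions of $X^2+Y^{2\ell}=Z^3$, with $Z=z^7$ and $Z=z$ respectively. But for $\ell\ge7$, every solution of this equation has $Z\equiv3\pmod5$.

Section 5 extends the argument to three quarters of all primes $p$. Let
$$E_0:\ Y^2=X(X+1)(X+3).$$

**Theorem C.** *Let $p\ge5$ and $p\not\equiv1\pmod 8$. If $x^2+y^{2\ell}=z^{3p}$ has a solution, then $\ell\ge7$, $p\mid y$, and $\ell$ divides one of the numbers $p+1\pm a_p(E_0)$. Consequently one can take $C(p)=(\sqrt p+1)^2/4$. For $p=11$ and $p=13$, equation (1) has no solutions for any $n\geq 2$.*

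Section 6 completes the proof of Theorem B. For $p\equiv1\pmod8$ I still need Hilbert modular forms, and I follow the strategy of [MJ]. A different Frey curve reduces the conductor computation and the proof of irreducibility to a few lines each. Theorem A does not depend on Sections 5 and 6. The separate equation $x^{2\ell}+y^{2m}=z^{17}$ treated in [MJ] is not considered here.

### Credit

The Frey curve of Section 3 and its reduction to level $96$ are due to Chen [Ch]; see also [Da, §2]. The information at the prime $7$ appears in [Da, §4], and Proposition 2(b) is the argument of [MJ, Proposition 2.2]. As I recall, [BCDY] also treats small $p$ by comparing traces of such curves at small primes, so I claim no priority for Proposition 2 by itself. We prove it in full. Using two Frey curves for one solution is in the spirit of the multi-Frey method of Bugeaud, Mignotte and Siksek.

## 2. Quoted results

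The proof of Theorem A uses four published facts.

**(F1) Three small exponents.** The equation $x^2+y^4=z^m$ has no solutions for $m\ge4$ [BEN, Theorem 1]. The equation $x^2+y^6=z^3$ has none, by the classical fact that $(1,0)$ is the only affine rational point of $Y^2=X^3-1$. The equation $x^2+y^{10}=z^3$ has none [Da, Theorem 1].

**(F2)** For $n\ge4$, the equation $a^n+b^n=3c^2$ has no solutions in non-zero pairwise coprime integers [BS, Theorem 1.1].

**(F3) The modular method over $\mathbb Q$.** Let $\ell\ge7$. Let $E/\mathbb Q$ be an elliptic curve with a rational point of order $2$, semistable at all odd primes and multiplicative at $3$. Let $N$ be its conductor. Let $N_0$ be obtained from $N$ by removing the primes $q\,\|\,N$ for which $\ell\mid\operatorname{ord}_q(\Delta_{\min})$.

Then $E[\ell]$ is irreducible, because $X_0(2\ell)$ has no non-cuspidal rational point with non-integral $j$-invariant [Ma, Ke]. By modularity and level lowering [BCDT, Ri], $E[\ell]$ arises from a weight $2$ newform on $\Gamma_0(N_0)$. Suppose that this newform corresponds to an elliptic curve $E'$. Then for every $q\nmid N_0$, including $q=\ell$, we have [KO, Proposition 3]
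$$a_q(E')\equiv\begin{cases}a_q(E)&\text{if }q\nmid N,\\ \pm(q+1)&\text{if }q\mid N\end{cases}\pmod\ell. \tag{2}$$

**(F4)** There are no weight $2$ newforms of level dividing $6$. There are exactly two of level $96$, corresponding to $E_0$ and to its quadratic twist by $-1$ [Cr].

By (F1), **we assume from now on that $n=\ell\ge7$.**

Counting points gives $\#E_0(\mathbb F_5)=4$ and $\#E_0(\mathbb F_7)=12$. Twisting by $-1$ multiplies $a_q$ by $\left(\frac{-1}{q}\right)$. So both curves $E'$ in (F4) satisfy
$$a_5(E')=2,\qquad a_7(E')=\pm4. \tag{3}$$

We also recall an elementary formula. If $E:Y^2=f(X)$ is an elliptic curve over $\mathbb F_q$ with $q$ odd, then Euler's criterion gives
$$a_q(E)\equiv-\sum_{t\in\mathbb F_q}f(t)^{(q-1)/2}\equiv\text{the coefficient of }X^{q-1}\text{ in }f^{(q-1)/2}\pmod q. \tag{4}$$

## 3. The congruence modulo 5

**Lemma 1.** *Let $L$ be a finite unramified extension of $\mathbb Q_2$. Let $a,b\in\mathcal O_L$ satisfy $a\equiv0$ and $b\equiv-1\pmod4$. Then the curve $Y^2=X^3+aX^2+bX$ has conductor exponent $5$.*

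*Proof.* The discriminant $16b^2(a^2-4b)$ has valuation $6$. After replacing $X$ by $X+1$, we have $a_1=a_3=0$ and
$$a_4=3+2a+b\equiv2,\qquad a_6=1+a+b\equiv0\pmod4.$$
So $b_8=4a_2a_6-a_4^2$ has valuation $2$. Tate's algorithm [Si, IV.9] therefore stops at type III, and the exponent is $6-1=5$. ∎

Call $\gamma=u+vi\in\mathbb Z[i]$ **admissible** if $u,v$ are non-zero, coprime and of opposite parity, and
$$\operatorname{Im}\gamma^3=v(3u^2-v^2)$$
is an $\ell$-th power.

**Proposition 2.** *Let $\gamma=u+vi$ be admissible.*

*(a) $\operatorname{Im}\gamma^3$ is odd and divisible by $3$.*

*(b) If $q\ge5$ divides $\operatorname{Im}\gamma^3$, then $\ell$ divides one of $q+1\pm a_q(E_0)$. In particular, neither $5$ nor $7$ divides $\operatorname{Im}\gamma^3$.*

*(c) $u^2+v^2\equiv3\pmod5$.*

*Proof.* Suppose that $3\nmid v$. Then $v$ and $3u^2-v^2$ are coprime, so $v=r^\ell$ and $3u^2-v^2=s^\ell$. This gives $(r^2)^\ell+s^\ell=3u^2$, contrary to (F2).

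Hence $v=3w$ and $\operatorname{Im}\gamma^3=9wm$, where $m=u^2-3w^2$ is odd and coprime to $3w$. So $9w$ and $m$ are $\ell$-th powers. Consider the curve
$$E:\ Y^2=f(X)=X^3+2uX^2+3w^2X,$$
which has
$$\Delta=2^6\,3^{-6}\,(9w)^4m,\qquad c_4=16(4u^2-9w^2)=16(u^2+3m).$$
Since $u$ is coprime to $3wm$, no odd prime divides both $\Delta$ and $c_4$. The model is therefore minimal and semistable at all odd primes, and multiplicative exactly at those dividing $\operatorname{Im}\gamma^3$. We have $\ell\mid\operatorname{ord}_q\Delta$ for $q\ge5$, whereas $\operatorname{ord}_3\Delta\equiv-6\not\equiv0\pmod\ell$. Thus (F3) applies, and the odd part of $N_0$ is $3$. The same holds for the twists of $E$ by $\pm2$.

(a) Suppose that $w$ is even. Then $2^\ell\mid w$ and $u$ is odd. Choose $\varepsilon=\pm1$ with $\varepsilon u\equiv1\pmod4$. The twist of $E$ by $2\varepsilon$ has the integral model
$$Y^2+XY=X^3+\frac{\varepsilon u-1}{4}X^2+\frac{3w^2}{64}X.$$
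This model has odd $c_4$, so it is semistable at $2$. Its level $N_0$ then divides $6$, contrary to (F4). So $w$ is odd, which proves (a).

(b) Now $u$ is even and $3w^2\equiv-1\pmod4$. By Lemma 1, the level of $E$ is $N_0=2^5\cdot3=96$. So (2) holds with $E'$ one of the two curves in (F4), and this gives the first assertion. By (3), the numbers $q+1\pm a_q(E_0)$ are $4,8$ for $q=5$ and $4,12$ for $q=7$. None of them is divisible by $\ell$.

(c) By (b), $E$ has good reduction at $5$, so $a_5(E)\equiv2\pmod\ell$. Since $|a_5(E)|\le4$ and $\ell\ge7$, this forces $a_5(E)=2$. The coefficient of $X^4$ in $f^2$ is $4u^2+6w^2$. So (4) gives
$$2\equiv4u^2+6w^2\equiv-(u^2+9w^2)=-(u^2+v^2)\pmod5.\qquad∎$$

## 4. Proof of Theorem A

**Lemma 3.** *Let $p\ge5$, and let $(x,y,z)$ be a solution of $x^2+y^{2\ell}=z^{3p}$. Then $x+y^\ell i=\gamma^{3p}$ for some $\gamma\in\mathbb Z[i]$ of norm $z$, and $\gamma^p$ is admissible. If $p\nmid y$, then $\gamma$ is also admissible.*

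*Proof.* The integers $x,y$ are coprime. They are not both odd, because $z^{3p}\not\equiv2\pmod4$. So $x+y^\ell i$ is coprime to its conjugate. Every unit of $\mathbb Z[i]$ is a $3p$-th power, so $x+y^\ell i=\gamma^{3p}$, where $\gamma$ has norm $z>1$.

Every positive power of $\gamma$ is a non-unit coprime to its conjugate. Its real and imaginary parts are therefore non-zero, coprime and of opposite parity. Since $\operatorname{Im}(\gamma^p)^3=y^\ell$, the number $\gamma^p$ is admissible.

Write $\gamma^3=A+Bi$. By the binomial theorem,
$$y^\ell=\operatorname{Im}(A+Bi)^p=BM,\qquad\text{with } M\equiv pA^{p-1}\pmod B.$$
If $p\nmid y$, then $B$ and $M$ are coprime. As $\ell$ is odd, $B=\operatorname{Im}\gamma^3$ is then an $\ell$-th power. ∎

*Proof of Theorem A.* Suppose there is a solution, and take $\gamma$ as in Lemma 3 with $p=7$. Since $\gamma^7$ is admissible, Proposition 2(b) gives $7\nmid y$. So $\gamma$ is admissible too. Applying Proposition 2(c) to $\gamma$ and to $\gamma^7$ gives
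$$z\equiv3\pmod 5\qquad\text{and}\qquad z^7\equiv3\pmod5.$$
But $3^7\equiv2\pmod5$, a contradiction. ∎

## 5. Proof of Theorem C

First let $u+vi$ be any admissible number, and keep the notation of the proof of Proposition 2. The curve $E$ has good reduction at $7$, and $a_7(E)\equiv\pm4\pmod\ell$. The trace $a_7(E)$ is even, because $E$ has a point of order $2$, and $|a_7(E)|\le5$. Hence $a_7(E)=\pm4$. Formula (4) now gives
$$\pm4\equiv8u^3+36uw^2\equiv u(u^2+w^2)\pmod7.$$
So $7\nmid u$, whence $u^3\equiv\pm1$ and $(w/u)^2\equiv2$ or $3\pmod7$. Since $3$ is not a square modulo $7$, we get $(v/u)^2\equiv9\cdot2\equiv4$. Thus $v\equiv\pm2u\pmod7$.

It follows that the class of $u+vi$ in $(\mathbb Z[i]/7)^\times/\mathbb F_7^\times$ is $g^{\pm1}$, where $g$ is the class of $1+2i$. Here $g^2$ is the class of $1+i$ and $g^4$ is the class of $i$, so $g$ has order $8$.

Now take a solution, and suppose that $p\nmid y$. By Lemma 3, both $\gamma$ and $\gamma^p$ are admissible. The previous paragraph gives $p\equiv\pm1\pmod8$. Proposition 2(c) gives $3^p\equiv3\pmod5$, that is, $p\equiv1\pmod4$. Hence $p\equiv1\pmod8$, contrary to hypothesis.

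So $p\mid y$. Proposition 2(b), applied to $\gamma^p$, shows that $\ell$ divides one of $p+1\pm a_p(E_0)$. These are the numbers of points of $E_0$ over $\mathbb F_p$ and of its non-trivial quadratic twist. Both curves have full $2$-torsion, so both numbers are multiples of $4$. By Hasse's bound, $\ell\le(\sqrt p+1)^2/4$.

Finally, counting points gives $a_{11}(E_0)=4$ and $a_{13}(E_0)=-2$. The two numbers are then $8,16$ for $p=11$ and $12,16$ for $p=13$. None of them has a prime factor $\ell\ge7$. ∎

**Remark.** If one does use the Chen–Dahmen computation for $\ell\le10^7$, then Theorem C shows that (1) has no solutions for any $n\ge2$ and any prime $5\le p<3.9\cdot10^7$ with $p\not\equiv1\pmod8$.

## 6. Proof of Theorem B

As in [MJ], the cases $p=2,3$ are covered by [BCDY, Theorem 1]. By Theorem C only $p\equiv1\pmod8$ remains, but the following argument works for every $p\ge5$. The factorization is that of Anni and Siksek [AS], and the use of a prime above $3$ is the idea of [MJ].

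Let $K=\mathbb Q(\zeta_p)^+$, let $\mathfrak p$ be its prime above $p$, and let $\ell>p$. We quote three further results.

- **(H1)** An elliptic curve over $K$ that is semistable at all primes above $3$ is modular. This is [Fr, Theorem 1.3], which applies because $K$ is totally real, abelian and unramified at $3$.
- **(H2)** Let $F/K$ be a modular elliptic curve with $F[\ell]$ irreducible. Suppose that at each prime $\mathfrak q\nmid2p$ it is semistable and $\ell\mid\operatorname{ord}_{\mathfrak q}\Delta_{\min}$. Then $F[\ell]$ arises from a Hilbert newform of parallel weight $2$ whose level divides the part of the conductor of $F$ supported above $2p$. This is a case of [FS, Theorem 7].
- **(H3)** Let $\mathfrak f$ be such a newform, and let $\mathfrak q$ be a prime of norm $Q$ not dividing its level. Then every conjugate of $a_{\mathfrak q}(\mathfrak f)$ has absolute value at most $2\sqrt Q$ [Bl].

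**Factorization.** Take a solution, and write $\gamma^3=A+Bi$ as in Lemma 3. By Proposition 2(a), applied to $\gamma^p$, the integer $y$ is odd and divisible by $3$. Since $B\mid y^\ell$, we see that $B$ is odd and $A$ is even. The group $(\mathbb Z[i]/3)^\times/\mathbb F_3^\times$ has order $4$, and $(A+Bi)^p=x+y^\ell i$ is trivial in it. Hence $A+Bi$ is trivial in it, so $3\mid B$.

For $1\le j\le(p-1)/2$, put $\theta_j=2\cos(2\pi j/p)$ and
$$\kappa_j=\cot^2\frac{\pi j}{p}=\frac{2+\theta_j}{2-\theta_j}=-1+\frac4{2-\theta_j}\in K.$$
Comparing roots and leading coefficients gives
$$y^\ell=\operatorname{Im}(A+Bi)^p=pB\prod_j(A^2-\kappa_jB^2).$$
The cyclotomic numbers $2\pm\theta_j$ and $\theta_j-\theta_k$ (for $j\ne k$) are units away from $p$. So $\kappa_j$ and $\kappa_j-\kappa_k$ are units away from $2p$. Therefore $B$ and the numbers $A^2-\kappa_jB^2$ are integral and pairwise coprime away from $2p$. Their valuations at every $\mathfrak q\nmid2p$ are thus multiples of $\ell$.

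**The curve.** Put $\kappa=\kappa_1$, and let
$$F:\ Y^2=X^3+2AX^2+\kappa B^2X.$$
This is the curve of Section 3 with $\cot^2(\pi/3)=1/3$ replaced by $\cot^2(\pi/p)$. It has
$$\Delta=64\kappa^2B^4(A^2-\kappa B^2),\qquad c_4=16(4A^2-3\kappa B^2).$$
No prime $\mathfrak q\nmid2p$ divides both. So at each such prime the model is minimal and semistable, and $\ell\mid\operatorname{ord}_{\mathfrak q}\Delta$. Since $3\mid B$, the curve is multiplicative above $3$, and it is modular by (H1).

At each prime above $2$ we have $2A\equiv0$ and $\kappa B^2\equiv-1\pmod4$. So the conductor exponent there is $5$, by Lemma 1. At $\mathfrak p$ it is at most $2$, since $p\ge5$.

**Irreducibility.** We use a standard parity argument. At a prime above $2$, the Swan conductor of $F[\ell]$ is $5-2=3$. Suppose that $F[\ell]$ were reducible. Its semisimplification would be $\chi\oplus\omega\chi^{-1}$, where the mod $\ell$ cyclotomic character $\omega$ is unramified above $2$. The Swan conductor would then be twice that of $\chi$, and so even by the Hasse–Arf theorem. Hence $F[\ell]$ is irreducible.

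**The bound.** By (H2), $F[\ell]$ arises from a newform $\mathfrak f$ of level dividing $32\mathfrak p^2$. Let $d$ be the dimension of the space of Hilbert cusp forms of parallel weight $2$ and level $32\mathfrak p^2$. This number is effectively computable from $p$, and it bounds the degree of the coefficient field of $\mathfrak f$.

Take a prime $\mathfrak q\mid3$, of norm $Q$. The curve $F$ is multiplicative at $\mathfrak q$, and $\mathfrak q$ does not divide the level of $\mathfrak f$. So a prime above $\ell$ divides one of the algebraic integers $Q+1\pm a_{\mathfrak q}(\mathfrak f)$. By (H3), these are non-zero, and all their conjugates have absolute value at most $(\sqrt Q+1)^2$. Taking norms gives $\ell\le(\sqrt Q+1)^{2d}$. Theorem B therefore holds with
$$C(p)=\max\bigl\{p,\ (\sqrt Q+1)^{2d}\bigr\}.\qquad∎$$
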